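\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}
\title{Heat conductivity without the molecular chaos hypothesis in the square-strings billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rare-collision limit of the square-strings model, a Hamiltonian chain for which Gilbert and Lefevere inferred from molecular chaos that the heat conductivity equals the collision frequency. The limit exists for chains of any length, but molecular chaos fails: the collisions are timed by random four-dimensional lattices. As a result, the finite-time Green-Kubo coefficient initially rises above the collision frequency, which molecular chaos forbids. When each cell holds many particles, we prove that equilibrium energy correlations obey the heat equation, with a conductivity exactly equal to the collision frequency. No noise, heat bath or statistical hypothesis on the dynamics is used.
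\end{abstract}

\maketitle

A mechanical theory of heat conduction should start from Hamilton's equations and end with Fourier's law and a value for the conductivity \cite{BLR}. Lattices of confined particles which seldom collide \cite{GG08} are natural candidates for such a theory. They transport energy but no mass, and the rarity of collisions supplies a small parameter.

Gilbert and Lefevere \cite{GL} described these systems by a Boltzmann equation and found that the conductivity $\kappa$ equals the collision frequency $\nu$. They argued that ergodicity within each cell suffices, and tested this numerically on the square-strings model, whose cells are not mixing. They left open the proof of molecular chaos, on which their argument rests.

Later work has mostly concerned Markov models of the energy exchanges. Sasada \cite{Sasada} showed that $\kappa<\nu$ for those describing confined disks and spheres, and Gaspard and Gilbert developed upper and lower variational bounds \cite{GGvar}. A Markov limit was proved by Huveneers for a chain with noise \cite{Huv}, and by Peng, Deng and Zou \cite{PDZ} for the dispersing ball-piston chain of \cite{BGNST}. The latter authors also obtain the stationary Fourier law between stochastic baths, with a conductivity given by a variational formula. Heat transport has further been derived for dilute hard spheres \cite{HS} and for a harmonic chain in an external chaotic field \cite{CLO}. None of these works treats deterministic non-mixing cells or proves $\kappa=\nu$ for a mechanical system.

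In this letter, we derive the rare-collision limit of the square-strings model from its equations of motion. We show that molecular chaos is false there, and that $\kappa=\nu$ becomes a theorem when the cells hold many particles. We build on the random-lattice description of the periodic Lorentz gas by Marklof and Str\"ombergsson \cite{MS10,MS11}. It has been extended to hitting times of integrable flows, which are not Poissonian \cite{DMS}, and to one particle among generic polyhedra \cite{LM}. Here many interacting particles give rise to many overlapping lattices. Moreover, the limiting obstacles are rational polyhedra, and we rely on a curvature which vanishes in the limit to erase the memory of past collisions.

Consider a ring of $N\ge3$ unit squares, each holding $M$ point particles of unit mass which bounce elastically off its walls. Every particle is tied to every particle of the two adjacent cells by a string of length $a=\sqrt5-\eps$. There are $B=NM^2$ strings. A string $b=(i,i')$, with $i$ in the left cell, imposes $|q_{i'}-q_i+(1,0)|\le a$ on the positions $q_i,q_{i'}\in[0,1]^2$. When it becomes taut, the two particles exchange their velocity components along it; we call this a collision. Particles in the same cell ignore each other. The case $M=1$ is the model of \cite{GL}. We measure time in units of $\eps^{-3}$, keep the original units for velocities, and write $\langle\cdot\rangle$ for equilibrium averages at temperature $T$.

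The walls are removed by the method of images. The coordinates of $q_i$ are the distances to $2\mathbb Z$ of those of a point $y_i\in\mathbb R^2/(2\mathbb Z)^2$, whose velocity $v_i$ changes only at collisions. Let $e_i=|v_i|^2/2$, $y_b=(y_i,y_{i'})$ and $V_b=(v_i,v_{i'})$. A collision requires the two particles to be near the ends of a long diagonal of their pair of cells. This means that $y_b=m+\eps\xi$, with $\xi$ bounded and $m$ in
\[
\mathcal P=\{m\in\mathbb Z^4: m_1\text{ even},\ m_3\text{ odd},\ m_2+m_4\text{ odd}\},
\]
an affine lattice of covolume $8$. The distance between the particles is then $|r|$, where
\[
r=(2,1)-\eps\,(|\xi_1|+|\xi_3|,\,|\xi_2|+|\xi_4|).
\]
Thus $y_b$ is reflected by obstacles $m+\eps O_\eps$, where $O_\eps=\{\xi:|r|>a\}$ tends to the convex polytope
\[
O=\{2|\xi_1|+|\xi_2|+2|\xi_3|+|\xi_4|<\sqrt5\}.
\]
The sixteen faces are labelled by the signs $\sigma$ of the coordinates of $\xi$. Their outward normals are
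\[
\nn_\sigma(\theta)=(\sigma_1\cos\theta,\sigma_2\sin\theta,\sigma_3\cos\theta,\sigma_4\sin\theta)/\sqrt2,
\]
where $\theta=\arctan\frac12+\mathcal O(\eps)$ is the polar angle of $r$. A collision applies the reflection $R=1-2\nn\nn^{\mathsf T}$ to $V_b$. Each face of $O$ has area $25\sqrt2/24$, so molecular chaos would assign to face $\sigma$ the rate
\begin{equation}
\lambda_\sigma(V)=\tfrac{25\sqrt2}{192}\max(-V\cdot\nn_\sigma,0).
\label{rate}
\end{equation}
With $\lambda=\sum_\sigma\lambda_\sigma$, the collision frequency per string is
\[
\nu=\langle\lambda\rangle=\tfrac{25}{12}\sqrt{T/\pi}.
\]

To describe the true limit, write $x=(x_1,\bar x)\in\mathbb R\times\mathbb R^3$ and set $w(V)=\bar V/V_1$, $\pi_Vx=\bar x-x_1w(V)$, $U(z)x=(x_1,\bar x-x_1z)$ and $D=\mathrm{diag}(\eps^3,\eps^{-1},\eps^{-1},\eps^{-1})$. Each string carries the affine lattice
\begin{equation}
\Lambda_b=D\,U(w(V_b))\,(\mathcal P-y_b).
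\label{lattice}
\end{equation}
Free motion brings $y_b$ to a point of $\mathcal P+\eps\xi$ after a time $t$ precisely when $\Lambda_b$ contains $(tV_1-\eps^4\xi_1,-\pi_V\xi)$. We therefore call \emph{hit} of a lattice $\Lambda$ a pair $(t,\xi)$ with $t>0$, $\xi\in\partial O$, $V\cdot\nn<0$ and $(tV_1,-\pi_V\xi)\in\Lambda$. This parametrization has Jacobian $|V\cdot\nn|$, and the hits up to time $t$ are the points of $\Lambda$ in a convex cylinder of volume $8\lambda t$.

Let $P_*$ be the Haar probability on affine lattices of covolume $8$. Let $P_\xi$ be the law of $\Lambda^0-(0,\pi_V\xi)$, where $\Lambda^0$ is a Haar-distributed linear lattice of covolume $8$. The \emph{lattice process} starts with independent lattices of law $P_*$, one per string. The earliest hit $(t,\xi)$, say on string $b$, is the next collision, at which $V_b$ is reflected. Then $\Lambda_b$ is redrawn from $P_\xi$, and the lattices of the strings sharing a particle with $b$ are redrawn from $P_*$, all independently. Every other lattice is kept, shifted by $-(tV_1,0)$ with its own $V$, and the procedure is repeated.

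We prove three statements.

(i) \emph{Fix $N$, $M$, and any probability density for the initial $(y,v)$, restricted to the allowed configurations and normalized. For every $L$, the initial velocities and the first $L$ collisions (times, strings, impact points, outgoing velocities) converge jointly in law, as $\eps\to0$, to those of the lattice process. This process has finitely many collisions in finite time. Given its initial velocities, the probability of no collision up to time $t$ lies between two constant multiples of $\prod_b[1+\lambda(V_b)t]^{-1}$.}

Molecular chaos would give $\exp[-t\sum_b\lambda(V_b)]$ instead.

(ii) \emph{Let $J(t)$ be the total energy passed from left to right along the strings up to time $t$. For the equilibrium lattice process, with any fixed $N$ and $M$,}
\begin{equation}
K(t)\equiv\frac{\langle J(t)^2\rangle}{2BT^2t}=\nu+\gamma t+o(t),\qquad \gamma>0.06\,\nu^2,
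\label{GK}
\end{equation}
\emph{as $t\to0$, with $\gamma$ given by Eq.~(\ref{gamma}). The same quantity for the billiard satisfies $\liminf_{\eps\to0}K_\eps(t)\ge K(t)$.}

The calculation of \cite{GL} gives $K(t)=\nu$ for all $t$. With the Markov rates (\ref{rate}), the decomposition used in \cite{Sasada} gives $K(t)\le\nu$ for all $t$. The true correction at short times has the opposite sign.

(iii) \emph{Let $x_i$ be the index of the cell of particle $i$, let $k=k_0/N$ with a fixed nonzero $k_0\in2\pi\mathbb Z$, and set $\hat e=(NM)^{-1/2}\sum_i\mathrm e^{\mathrm ikx_i}(e_i-T)$. If $M/N^9\to\infty$, the billiard satisfies, for every $s\ge0$,}
\begin{equation}
\lim_{N\to\infty}\lim_{\eps\to0}\big\langle\hat e(N^2s/M)\,\hat e(0)^*\big\rangle=T^2\mathrm e^{-\nu k_0^2s}.
\label{heat}
\end{equation}

This is the linearized heat equation. In the original units the diffusivity is $M\eps^3\nu$ and the heat capacity of a cell is $M$. The conductivity is therefore $M^2\eps^3\nu$, which is the frequency of collisions between two adjacent cells.

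We begin with the law of the first hit. We use the mean value formulas of Siegel and Rogers \cite{SR}. The points of a lattice of law $P_*$ have density $1/8$, and the primitive points of $\Lambda^0$ have density $1/[8\zeta(4)]$, where $\zeta(4)=\pi^4/90$. In both cases the density of pairs (distinct in the first case, linearly independent in the second) is the square of the one-point density.

Under $P_\xi$, the hits are the points of $\Lambda^0$ in a convex cylinder whose base contains the origin. The first hit is thus primitive, and distinct primitive hits are linearly independent. Let $p_\sigma(s)$ be the probability density that the first hit occurs at time $s$ on face $\sigma$, and $S(s)$ the probability of no hit before $s$. Inclusion-exclusion gives
\[
c\lambda_\sigma(1-\lambda s)\le p_\sigma(s)\le c\lambda_\sigma,\qquad S(s)\ge1-\lambda s,
\]
with $c=1$ for $P_*$ and $c=1/\zeta(4)$ for $P_\xi$. Given the past collisions, the current lattices are independent, each conditioned only to have had no hit since it was drawn. A string whose lattice has age $s$ therefore collides on face $\sigma$ at the rate $p_\sigma(s)/S(s)$, and
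\begin{equation}
|p_\sigma(s)/S(s)-c\lambda_\sigma|\le2\lambda_\sigma\lambda s\quad\text{if }\lambda s\le\tfrac12.
\label{hazard}
\end{equation}

The tail of $S$ under $P_*$ is the one familiar from the Lorentz gas \cite{BGW,MS10}. The number of hits has mean and variance $\lambda s$, so $S(s)\le(1+\lambda s)^{-1}$. Conversely, by John's theorem, a volume-preserving affine map puts the cylinder inside a ball of radius $\varrho=C(1+\lambda s)^{1/4}$. (Here and below, $C$ denotes various constants.) By the mean value formulas and the Cauchy-Schwarz inequality, the dual lattice has a nonzero vector shorter than $1/(4\varrho)$ with probability at least $\varrho^{-4}/C$. The lattice then lies on parallel hyperplanes more than $4\varrho$ apart, which miss the ball with probability at least $1/2$. Hence $S(s)\ge[C(1+\lambda s)]^{-1}$, which proves the last claim of (i).

If $E$ is the total energy, every $\lambda(V_b)$ stays below $\Gamma=C\sqrt E$. Call a collision the child of the one at which its lattice was drawn. There are at most $B(4M)^{l-1}$ possible lines of descent of length $l$. Each is completed by time $t$ with probability at most $(\Gamma t)^l/l!$. By Minkowski's inequality, the number $\mathcal N_t$ of collisions satisfies, given $E$,
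\begin{equation}
\|\mathcal N_t\|_{L^p}\le C\mathrm e^{C\Gamma t},\qquad C=C(N,M,p).
\label{moments}
\end{equation}
The lattice process is thus defined for all times.

The convergence in (i) uses two published results. The first is the equidistribution theorem of \cite[Sec.~5]{MS10}: if $w\in\mathbb R^3$ has a density, then $DU(w)(\mathcal P-y_b)$ converges in law to $P_*$ when $y_b\notin\mathbb Q^4$, and to the law of $\Lambda^0$ when $y_b\in\mathcal P$. The second is the Howe-Moore theorem \cite{HM}, by which the flow $s\mapsto U(sz)$, $z\ne0$, is mixing for both laws. Since $U$ fixes the vectors $(0,\bar x)$, this flow is also mixing for $P_\xi$.

We first show that the lattices decouple. \emph{If each $y_b$ is fixed, either outside $\mathbb Q^4$ or in $\mathcal P$, and $v$ has a density, then the $\Lambda_b$ become independent of $v$ and of one another as $\eps\to0$.} Take any subsequential limit of their joint law with $v$. Applying the equidistribution theorem to weighted densities shows that each $\Lambda_b$ has its Haar law given $v$.

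Now add $\eps^4s$ to the second component of $v_i$. This changes the density of $v$ by $o(1)$ in $L^1$. Because $DU(w+\eps^4z)=U(z)DU(w)$, it applies a nontrivial flow $U(sz)$ to each lattice whose string contains $i$, and leaves the others unchanged. Given $v$, the limit law is therefore invariant under commuting flows $\Psi_i^s$, one for each particle.

Let $f$ be a bounded function of $\Lambda_b$ with zero mean, where $b=(i,i')$. No other string contains both $i$ and $i'$. A product of functions of the other lattices, each bounded by $1$, can thus be written $GG'$, with $G$ invariant under $\Psi_{i'}$ and $G'$ under $\Psi_i$. Put $f_s=f\circ\Psi_i^s$ and $G_s=G\circ\Psi_i^s$. Averaging along $\Psi_i$ and using the Cauchy-Schwarz inequality, as for box norms \cite{Host}, we get
\[
|\mathbb E\,fGG'|^2\le\frac1{A^2}\int_0^A\!\!\int_0^A\mathbb E[f_sf_{s'}G_sG_{s'}]\,\ud s\,\ud s'.
\]
The factor $G_sG_{s'}$ is invariant under $\Psi_{i'}$, which is ergodic on $\Lambda_b$. The integrand therefore equals $\mathbb E[f_sf_{s'}]\,\mathbb E[G_sG_{s'}]$. By mixing, the right side vanishes as $A\to\infty$. This proves the decoupling.

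We now prove (i) by induction on $L$, keeping track of the lattices. By approximation in $L^1$, we may assume that the initial density is smooth and compactly supported in $v$. Denote by $t_l,b_l,\xi_l,v_l$ the data of the $l$th collision, where $v_l$ now stands for all the outgoing velocities. The \emph{history} consists of $v_0$, these data for $l\le L$, and the lattices at time $0$ and after the collisions $l<L$. The claim is that the history and the lattices after collision $L$ converge jointly. For $L=0$ this is the decoupling property.

Call a history regular if its collision times are positive and distinct, no velocity component vanishes, every impact is transversal and interior to a face, and the closed cylinders swept between collisions contain no lattice points other than those of the collisions themselves. Histories of the lattice process are almost surely regular, because hits have absolutely continuous intensities and $v_l$ is the image of $v_0$ under one of finitely many orthogonal maps. Also $t_L<\infty$, since $S(s)\to0$ under $P_*$.

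Near a regular history, collision $L$ depends continuously on $\eps\ge0$ and on the preceding lattices and velocities. Indeed, the faces of $O_\eps$ converge smoothly, and the convexity of $O$ excludes a return to the obstacle just left. The claim for $L-1$ thus gives the convergence of the history. It also gives that of the lattices of strings disjoint from $b_L$, which are merely shifted. Let $\Lambda'$ be the family of the remaining lattices, and $Q$ the product of $P_{\xi_L}$ and copies of $P_*$ prescribed by the lattice process. We must show that, in the limit, $\Lambda'$ has law $Q$ given the history. This follows from two properties of any subsequential limit.

The first is absolute continuity. The initial law is bounded by a multiple of the invariant Gibbs measure. On $\{t_L\le t\}$, the law of the state just after collision $L$ is therefore bounded by $Ct$ times the equilibrium flux through the obstacles. In our time units, this flux is at most $C|V_b|$ times the product of the area element in $\xi$, the Lebesgue measure for the other positions, and the Maxwellian. The decoupling property applies to this measure, with $y_b=m$. Restoring the displacement $\eps\xi$ translates the lattices, which turns the law of $\Lambda^0$ into $P_\xi$ and preserves $P_*$. Hence $\Lambda'$ is tight, and any limit law of $(b_L,\xi_L,v_L,\Lambda')$ is absolutely continuous with respect to a measure under which $\Lambda'$ has conditional law $Q$.

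The second property is invariance. \emph{The limit law of the history and $\Lambda'$ is invariant under a flow which fixes the history and maps each $\Lambda_b$ of $\Lambda'$ to $U(sz_b)\Lambda_b$, where $z_b\ne0$ depends only on $(b_L,\xi_L,v_L)$.} To prove it, we construct a nearly volume-preserving deformation of the initial condition which turns the last outgoing velocity by an angle of order $\eps^4$ and barely moves the history. A related comparison of trajectories with fixed endpoints is used in \cite{PDZ}.

Restrict attention to a small neighborhood of a regular history, and fix the obstacles which are hit. Replace the $l$th face by its tangent hyperplane $\rho(\theta_l)\cdot r=a$, where $\rho(\theta)=(\cos\theta,\sin\theta)$, and treat the angles $\theta_l$ as free variables. The trajectory reflected by these hyperplanes is a smooth function of
\[
\mathsf x=(Y,W,\Theta)=\big(y(0)/\eps,\ v_0/\eps^4,\ (\theta_l/\eps^4)_{l\le L}\big).
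\]
It is a true trajectory exactly when each impact lies where the hyperplane touches the face, that is, when all the quantities $H_l=\eps^{-1}\rho'(\theta_l)\cdot r$ vanish.

Let $Y_l=y(t_l)/\eps$ and $W_l=v_l/\eps^4$. Regard the normal $\nn_l$ and its $\theta$-derivative $\nn_l'$ as vectors of $\mathbb R^{2NM}$. Then
\begin{align*}
Y_l&=Y_{l-1}+\eps^{-4}(t_l-t_{l-1})v_{l-1},\qquad v_l=R_lv_{l-1},\\
0&=\eps^{-1}[\rho(\theta_l)\cdot(2,1)-a]-\sqrt2\,\nn_l\cdot\xi_l,\\
H_l&=\eps^{-1}\rho'(\theta_l)\cdot(2,1)-\sqrt2\,\nn_l'\cdot\xi_l,
\end{align*}
where $\xi_l$ differs by a constant from the components of $Y_l$ on $b_l$. Since $\nn_l\cdot v_{l-1}$ stays away from zero, induction on $l$ shows that the first and second $\mathsf x$-derivatives of $Y_l$, $W_l$, $\eps^{-4}t_l$ and $H_l$ are bounded, uniformly in $\eps$ and in the obstacles hit.

Let $Z$ be the variation of $y/\eps$ at fixed time. Between collisions, its time derivative is the variation of $v/\eps^4$. At collision $l$, up to terms $\mathcal O(\eps^3)$,
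\begin{gather*}
Z^+=R_lZ^-,\qquad \ud W_l=R_l(\ud W_{l-1}-2\ell_l\,\ud\Theta_l),\\
\ud H_l=-\sqrt2\,\ell_l\cdot Z^-/(\nn_l\cdot v_{l-1}),
\end{gather*}
with $\ell_l=(\nn_l\cdot v_{l-1})\nn_l'-(\nn_l'\cdot v_{l-1})\nn_l\ne0$. Setting $\tilde\ell_l=R_1\cdots R_{l-1}\ell_l$, we find that $\ud H_l$ is, up to $\mathcal O(\eps^3)$, a nonzero multiple of
\[
\tilde\ell_l\cdot\Big[\ud Y+t_l\,\ud W-2\sum_{l'<l}(t_l-t_{l'})\tilde\ell_{l'}\,\ud\Theta_{l'}\Big].
\]
These $L$ linear forms are independent. Suppose that their combination with coefficients $\alpha_l$ vanishes, and let $\Phi(t)=\sum_l\alpha_l\max(t_l-t,0)\tilde\ell_l$. The coefficients of $\ud W$ and $\ud\Theta_l$ give $\Phi(0)=0$ and $\tilde\ell_l\cdot\Phi(t_l)=0$. Integrating by parts,
\[
\int_0^\infty|\dot\Phi|^2\,\ud t=-\sum_l\alpha_l\,\tilde\ell_l\cdot\Phi(t_l)=0,
\]
so all $\alpha_l$ vanish. By compactness, the matrix $\ud H\,\ud H^{\mathsf T}$ has a uniformly bounded inverse for small $\eps$.

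Next, $H_l$ does not depend on later angles, and the relations above give exactly
\begin{equation}
\frac{\partial H_l}{\partial\Theta_l}=-a\eps^3-\eps^4H_l\,\frac{\nn_l'\cdot v_{l-1}}{\nn_l\cdot v_{l-1}}.
\label{diag}
\end{equation}
On $\{H=0\}$, the determinant of $\partial H/\partial\Theta$ is thus a nonzero constant. This manifold is locally a graph over the initial conditions, and the Liouville measure is a constant multiple of $\delta(H)\,\ud\mathsf x$. Consider the vector field
\[
X=\partial_{\Theta_L}-\ud H^{\mathsf T}(\ud H\,\ud H^{\mathsf T})^{-1}\partial_{\Theta_L}H .
\]
It satisfies $XH=0$ identically, so its divergence for the Liouville measure is its Euclidean divergence. By (\ref{diag}), both this divergence and $X-\partial_{\Theta_L}$ are $\mathcal O(\eps^3)$.

On $\{H=0\}$, the derivative $\partial_{\Theta_L}$ fixes all positions and times of collision and all earlier velocities, and it moves $W_L$ at the rate $-2R_L\ell_L$. By (\ref{lattice}), bounded variations of $Y_l$ and $W_l$ act on the lattices by bounded translations and bounded maps $U(z)$. Up to errors $\mathcal O(\eps^3)$, the field $X$ therefore fixes the history and generates $U(sz_b)$ on each lattice of $\Lambda'$. Here $z_b$ is the derivative of $w(V_b)$ in the direction $-2(R_L\ell_L)_b$.

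This derivative vanishes only if the direction is parallel to $V_b$. For $b=b_L$, the direction is nonzero and orthogonal to $V_b$. For a neighboring string, it is nonzero on the shared particle and zero on the other one, which is not at rest. Hence $z_b\ne0$ in all cases.

Let $F$ be a smooth compactly supported function of the history and $\Lambda'$, which vanishes when the history is outside our neighborhood. By regularity, its product with the initial density has compact support in the disjoint open sets of initial conditions labelled by the obstacles hit. Integrating by parts on each set and summing, we get $\mathbb E[XF]=\mathcal O(\eps^3)$. In the limit, the derivative of $F$ along the flow $U(sz_b)$ thus has zero mean. Applying this to the translates of $F$ by the flow proves the invariance.

The flow is ergodic for $Q$, being a product of mixing flows. By Birkhoff's theorem and absolute continuity, the averages along the flow of a bounded function $f(\Lambda')$ converge almost surely to $\int f\,\ud Q$. By invariance, such averaging does not change the correlation of $f$ with any function of the history. So $\Lambda'$ has law $Q$ given the history, which completes the proof of (i).

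We turn to the Green-Kubo coefficient. By (i), the equilibrium lattice process is stationary, with independent Maxwellian velocities at each time. For $V=(v,v')$, set $u=v\cdot(2\sigma_1,\sigma_2)/\sqrt5$ and $u'=v'\cdot(2\sigma_3,\sigma_4)/\sqrt5$. A collision on face $\sigma$ maps $(u,u')$ to $(-u',-u)$ and transfers the energy $\eta_\sigma=(u^2-u'^2)/2$. Let $j=\sum_\sigma\lambda_\sigma\eta_\sigma$. Grouping the faces which differ by the signs of $u$ and $u'$, we see that $j$ is a sum of four terms $\frac{25}{192}\psi(u,u')$, with
\[
\psi=\max(|u|,|u'|)\,(u^2-u'^2).
\]
Write $j=\phi(v)-\phi(v')+g(v,v')$, where $\phi$ is the average of $j$ over $v'$, so that $g$ has zero mean in each variable. At $T=1$, integration in polar coordinates gives
\begin{gather*}
\langle\psi^2\rangle=12+32/\pi,\qquad
\langle\psi\,(u^2-u'^2)\rangle=16/\sqrt\pi,\\
\langle\psi\,(u^4-u'^4)\rangle=112/\sqrt\pi .
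\end{gather*}
The second integral and scaling in $T$ yield
\begin{equation}
\sum_\sigma\langle\lambda_\sigma\eta_\sigma^2\rangle=2\nu T^2,\qquad\langle\phi\,e\rangle=\nu T^2 .
\label{static}
\end{equation}

Expand $J(t)^2$ as a double sum over collisions. By stationarity and (\ref{moments}), the mean of the diagonal part is linear in $t$. By (\ref{hazard}) and (\ref{static}), it equals $2B\nu T^2t$. Three or more collisions occur with probability $\mathcal O(t^3)$, again by (\ref{hazard}). By (\ref{moments}) and H\"older's inequality, they contribute $o(t^2)$ to the off-diagonal part. The latter is therefore
\[
t^2\sum_{b,\sigma,b'}c_{bb'}\big\langle(\lambda_\sigma\eta_\sigma)(V_b)\,j(V^*_{b'})\big\rangle+o(t^2),
\]
where the star denotes velocities after the first collision, $c_{bb}=1/\zeta(4)$, and $c_{bb'}=1$ otherwise.

The reflection preserves the Maxwellian and maps $\lambda_\sigma\eta_\sigma$ to $-\lambda_{-\sigma}\eta_{-\sigma}$. The sum thus equals $-\sum_{b,b'}c_{bb'}\langle j(V_b)j(V_{b'})\rangle$. In $\sum_bj(V_b)$, the terms $\phi$ cancel and the terms $g$ are mutually orthogonal. We obtain the expansion (\ref{GK}), with
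\begin{equation}
\gamma=\frac1{2T^2}\Big[\Big(1-\frac{90}{\pi^4}\Big)\langle j^2\rangle-\langle g^2\rangle\Big].
\label{gamma}
\end{equation}
Molecular chaos would retain only the negative term. The positive one expresses that a pair which has just collided is less likely to collide again, by the factor $1/\zeta(4)$.

To compare the two terms, take $T=1$. By (\ref{static}), $\langle j^2\rangle\ge2\langle\phi^2\rangle\ge2\nu^2$. The differences $\mathrm{He}_n(u)-\mathrm{He}_n(u')$ of Hermite polynomials, for $n=2$ and $4$, are orthogonal and have squared norms $4$ and $48$. Each has scalar product $16/\sqrt\pi$ with $\psi$. The squared distance from $\psi$ to their span is thus $12-112/(3\pi)$. Since $\langle g^2\rangle$ is the squared distance from $j$ to the sums of one-particle functions,
\[
\langle g^2\rangle\le\Big(\frac{25}{48}\Big)^2\Big(12-\frac{112}{3\pi}\Big)=\Big(\frac{3\pi}4-\frac73\Big)\nu^2<0.023\,\nu^2 .
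\]
As $1-90/\pi^4>0.076$, we get $\gamma>0.06\,\nu^2$. The inequality for $K_\eps$ follows from (i) and Fatou's lemma. This proves (ii).

It remains to derive the heat equation. The product in (\ref{heat}) is bounded in $L^2$ uniformly in $\eps$, so (i) allows us to work with the lattice process. We use the time $\tau=Mt\le N^2s$. For a function $h(v)$ with zero mean, let $\hat h=(NM)^{-1/2}\sum_i\mathrm e^{\mathrm ikx_i}h(v_i)$ and
\[
C_h(\tau)=\big\langle\hat h(\tau/M)\,\hat e(0)^*\,\mathbf 1_{\{E\le2NMT\}}\big\rangle .
\]
Then $|C_h|\le T\|h\|$, where $\|\cdot\|$ is the $L^2$ norm for the Maxwellian. From now on, $e$ stands for $|v|^2/2-T$. The indicator changes $C_e$ by $o(1)$, and it ensures that (\ref{hazard}) applies for large $N$, since $\Gamma\tau/M=\mathcal O(N^{5/2}M^{-1/2})$.

Let $h$ grow at most quadratically. The drift of $\hat h$ in the time $\tau$ is a sum over strings and faces of the collision rate times the jump, with the prefactor $(NM)^{-1/2}M^{-1}$. We simplify it in three steps, estimating the errors in $L^2$ by stationarity.

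First, we replace the rates by $c\lambda_\sigma$. All ages are at most $\tau/M$, so by (\ref{hazard}) the error is $\mathcal O(N^{5/2}M^{-1/2})$. Second, we replace $c$ by $1$. The strings with $c\ne1$ are pairwise disjoint, so the error is $\mathcal O(N^{1/2}M^{-1/2})$. Third, we decompose
\[
\sum_\sigma\lambda_\sigma[h(v^*)-h(v)]=\mathcal Ah(v)+\mathcal A'h(v')+g_h(v,v'),
\]
where $\mathcal Ah$ and $\mathcal A'h$ are the averages of the left side over $v'$ and over $v$. Its total mean is zero, by the reflection symmetry used above. The right end of a string gives the same expression with $v$ and $v'$ exchanged. The terms $g_h$ of different strings are orthogonal and contribute $\mathcal O(M^{-1/2})$.

After integration over $\tau$, the total error is $\mathcal O(N^{9/2}M^{-1/2})=o(1)$. With $\mathcal G=2(\mathcal A+\mathcal A')$ and $\omega=2-2\cos k$, we are left with
\begin{equation}
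C_h(\tau)-C_h(0)=\int_0^\tau(C_{\mathcal Gh}-\omega C_{\mathcal A'h})\,\ud\tau'+o(1).
\label{dynkin}
\end{equation}
For $h=e$ we have $\mathcal Ge=0$ and $\mathcal A'e=\phi$, so that
\begin{equation}
C_e(\tau)=T^2-\omega\int_0^\tau(\nu C_e+C_{\phi-\nu e})\,\ud\tau'+o(1).
\label{energy}
\end{equation}
By (\ref{static}), $\phi-\nu e$ is orthogonal to $1$ and $e$. We show below that it can therefore be approximated, to any accuracy $\delta$, by $\mathcal Gh$ with $h$ smooth and compactly supported up to a constant. This is the usual route to a Boltzmann-Gibbs principle \cite{Spohn}. Since $\omega N^2\to k_0^2$, multiplying (\ref{dynkin}) by $\omega$ gives $\omega\int_0^\tau C_{\mathcal Gh}\,\ud\tau'\to0$. The term $C_{\phi-\nu e}$ thus contributes at most $C\delta+o(1)$ to (\ref{energy}). Letting $\delta\to0$ after $N\to\infty$, Gronwall's lemma gives (\ref{heat}).

For the approximation, we must show that any $f\in L^2$ orthogonal to all such $\mathcal Gh$ is a combination of $1$ and $e$. Let $\Delta f=f(v^*)+f(v'^*)-f(v)-f(v')$. The reflection symmetry gives
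\[
\langle f\,\mathcal Gh\rangle=-\tfrac12\sum_\sigma\langle\lambda_\sigma\,\Delta f\,\Delta h\rangle .
\]
Both sides are continuous in $h$ for the norm $\|(1+|v|)h\|$. We may thus take $h=f\chi^2$, with $\chi=\max(1-|v|/A,0)$ and $A\ge1$. Then $\Delta f\,\Delta h$ equals $[\Delta(f\chi)]^2$ plus terms $\pm f(p)f(p')[\chi(p)-\chi(p')]^2$, where $p,p'$ are two of the four velocities. In normal and tangential components, these four are $(u,u_\perp)$, $(u',u'_\perp)$, $(-u',u_\perp)$ and $(-u,u'_\perp)$.

For each pair, $\lambda_\sigma[\chi(p)-\chi(p')]^2$ is bounded, uniformly in $A$, by a polynomial in the components which $p$ and $p'$ do not share. This is clear unless they share a normal component, say $u$. In that case it follows from
\[
|\chi(p)-\chi(p')|\le A^{-1}(|u_\perp|+|u'_\perp|)\,\mathbf 1_{\{|u|\le A\}}.
\]
Conditioning on the shared component, the Cauchy-Schwarz inequality shows that such a polynomial times $|f(p)f(p')|$ is integrable. The extra terms therefore vanish as $A\to\infty$, by dominated convergence. Fatou's lemma then gives $\Delta f=0$ almost everywhere, for every $\sigma$.

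For $(\sigma_3,\sigma_4)=-(\sigma_1,\sigma_2)$, this says that $f$ is the sum of a function of $u$ and a function of $u_\perp$. Using both directions $(2,\pm1)$, we get $\partial_1\partial_2f=(\partial_1^2-\partial_2^2)f=0$ in the sense of distributions. Hence $f$ is a combination of $1$, $v$ and $e$. The faces with $(\sigma_3,\sigma_4)=(\sigma_1,\sigma_2)$ exclude the linear term. This completes the proof of (iii).

In conclusion, the square-strings chain has a rare-collision limit, but local ergodicity does not make its collisions memoryless. The waiting times have algebraic tails, and the first correction to the Green-Kubo coefficient is positive and involves $\zeta(4)$. When a particle has many partners, each lattice is redrawn long before its memory matters. The identity between conductivity and collision frequency proposed in \cite{GL} then holds exactly, for an isolated Hamiltonian system.

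Two questions remain open. For $M=1$, we have not determined the limit of $K(t)$ at large $N$ and $t$, so (ii) does not decide whether the conductivity itself exceeds $\nu$. For large $M$, Eq.~(\ref{heat}) concerns the linear regime, with $\eps\to0$ taken first. The nonlinear heat equation with $\kappa\propto\sqrt T$ has yet to be derived for this model.

\begin{thebibliography}{99}

\bibitem{BLR} F. Bonetto, J. L. Lebowitz, and L. Rey-Bellet, in \emph{Mathematical Physics 2000} (Imperial College Press, London, 2000), p.~128.

\bibitem{GG08} P. Gaspard and T. Gilbert, Phys. Rev. Lett. {\bf 101}, 020601 (2008).

\bibitem{GL} T. Gilbert and R. Lefevere, Phys. Rev. Lett. {\bf 101}, 200601 (2008); arXiv:0808.1179.

\bibitem{Sasada} M. Sasada, arXiv:1611.08866.

\bibitem{GGvar} P. Gaspard and T. Gilbert, J. Stat. Mech. 043210 (2017); arXiv:2612.22591.

\bibitem{Huv} F. Huveneers, arXiv:1106.5991.

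\bibitem{PDZ} S. Peng, C. Deng, and Y. Zou, arXiv:2612.23908.

\bibitem{BGNST} P. B\'alint, T. Gilbert, P. N\'andori, D. Sz\'asz, and I. P. T\'oth, J. Stat. Phys. {\bf 166}, 903 (2017).

\bibitem{HS} T. Bodineau, I. Gallagher, and L. Saint-Raymond, C. R. Physique {\bf 20}, 402 (2019); Y. Deng, Z. Hani, and X. Ma, arXiv:2503.01800.

\bibitem{CLO} G. Canestrari, C. Liverani, and S. Olla, \emph{Heat equation from a deterministic dynamics}, arXiv:2310.13338.

\bibitem{MS10} J. Marklof and A. Str\"ombergsson, Ann. Math. {\bf 172}, 1949 (2010).

\bibitem{MS11} J. Marklof and A. Str\"ombergsson, Ann. Math. {\bf 174}, 225 (2011).

\bibitem{DMS} C. P. Dettmann, J. Marklof, and A. Str\"ombergsson, arXiv:1606.04068.

\bibitem{LM} C. Lutsko and J. Marklof, arXiv:2609.04371.

\bibitem{SR} C. L. Siegel, Ann. Math. {\bf 46}, 340 (1945); C. A. Rogers, Acta Math. {\bf 94}, 249 (1955).

\bibitem{BGW} J. Bourgain, F. Golse, and B. Wennberg, Commun. Math. Phys. {\bf 190}, 491 (1998).

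\bibitem{HM} R. E. Howe and C. C. Moore, J. Funct. Anal. {\bf 32}, 72 (1979).

\bibitem{Host} B. Host, Studia Math. {\bf 195}, 31 (2009).

\bibitem{Spohn} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles} (Springer, Berlin, 1991).

\end{thebibliography}
\end{document}
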